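\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Projective normality and the Koszul property of abelian surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fin}{\hspace{\fill}$\rule{2mm}{2mm}$}

\begin{document}

\maketitle

{\bf Abstract:} Let $L$ be an ample line bundle with $h^0(L)=d$ on an abelian surface, in any characteristic. We determine when $L$ gives a projectively normal embedding, and when the ideal of the embedding is generated by quadrics. For $d\neq 11,13$ we prove that the section ring is Koszul if and only if $d\geq 12$ and the surface contains no elliptic curve of degree at most $3$.

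\section{Introduction}

Let $L$ be an ample line bundle on an abelian surface $A$, over an algebraically closed field $k$ of arbitrary characteristic. We put
$$
R=\bigoplus_{m\geq 0}H^0(L^m),\qquad d=h^0(L),\qquad e=\min\{L\cdot C : C\subset A \mbox{ elliptic curve}\},
$$
with $e=\infty$ when $A$ is simple. We consider three conditions, each stronger than the one before. The map $\phi_L$ is a {\em projectively normal embedding} when $R$ is generated in degree one. The ring $R$ is {\em quadratic} when, in addition, its relations are generated by quadrics. It is {\em Koszul} when $\Tor_i^R(k,k)$ is concentrated in degree $i$ for all $i$. Earlier work gives the following:

\begin{enumerate}
\item Over $\mathbb C$, projective normality is settled. The non-primitive case is due to Koizumi and Ohbuchi (\cite{ko}, \cite{oh}). Fuentes Garc\'{\i}a \cite{fg}, completing work of Lazarsfeld, proved that a bundle of type $(1,d)$ gives a projectively normal embedding exactly when it is very ample and $d\geq 7$.

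\item For a general complex surface of type $(1,d)$, $R$ is quadratic if $d\geq 10$ (see \cite{gp}). Criteria in terms of $e$ for complex surfaces are given in \cite{kl} and \cite{it1}; they are also the subject of the preprint \cite{lsw}, which we have not seen. Rojas \cite{ro} studies surfaces of Picard number one in any characteristic.

\item $R$ is Koszul if $L=M^n$ with $n\geq 4$ (see \cite{ke2}). Over $\mathbb C$, a criterion in terms of Seshadri constants is stated in \cite{lpp}. It is used in \cite{kl} for $d\geq 23$ and $e\geq 4$ (but see Remark \ref{three}).
\end{enumerate}

We extend the theorem of \cite{fg} to every characteristic, and we strengthen its conclusion to the Koszul property, with a necessary and sufficient condition for all but two values of $d$.

\begin{teo}\label{main}
With the notation above, and in any characteristic:
\begin{enumerate}
\item $\phi_L$ is a projectively normal embedding if and only if $d\geq 7$, $e\geq 3$ and $L$ is not the square of a line bundle $M$ with $h^0(M)=2$.
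\item $R$ is quadratic if and only if $d\geq 10$ and $e\geq 4$.
\item Suppose that $d\neq 11,13$. Then $R$ is Koszul if and only if $d\geq 12$ and $e\geq 4$.
\end{enumerate}
\end{teo}

A very ample bundle has $e\geq 3$, so the first part contains the theorem of \cite{fg}. Inseparable polarizations and characteristic $2$ are allowed. We claim no novelty for the first two parts over $\mathbb C$. The third part is the main result, and to our knowledge it is new over $\mathbb C$ too.

The classification of Koszul rings remains incomplete for $d=11,13$ and $e\geq 4$. For $d=13$ we prove the Koszul property for some surfaces in each characteristic, and hence for the very general complex surface, but not for all of them. For $d=11$ we do not decide it.

As in \cite{im} and \cite{lpp}, we reduce the three conditions to vanishing statements on the powers of $A$, involving the ideal $\I$ of the origin $o$. Following \cite{jp} and \cite{ca}, we measure the positivity of $\I$ by rational twists. We will see that either $\I$ is positive enough, or it has a two-term resolution by semihomogeneous bundles. Such resolutions are obtained by wall-crossing in \cite{ro} and \cite{it2}, under hypotheses on the N\'eron--Severi group.

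We then substitute this resolution for the copies of $\I$. For small $d$ the resulting bundles need not be ample. The main point is that the number of their non-positive directions never exceeds their homological degree, provided that the resolution is suitably alternated with the sequence $0\to\I\to\Oo_A\to\Oo_o\to 0$.

\section{Preliminaries.}

By a {\em class} on an abelian variety $X$ we mean an element of $NS(X)\otimes\mathbb Q$. Effective classes are nef. The {\em slope} of a vector bundle $E$ is the class $c_1(E)/\rk E$. We write $\varphi_M:X\to\hat X$ for the homomorphism attached to a line bundle $M$, and $K(M)$ for its kernel as a group scheme.

\begin{defin}
A vector bundle $E$ on $X$ is semihomogeneous if each translate of $E$ is isomorphic to $E\otimes\alpha$ for some $\alpha\in \Pic^0(X)$.
\end{defin}

This property is preserved by duals, tensor products and inverse images by homomorphisms.

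\begin{teo}\label{mukai}
Let $X$ be an abelian variety of dimension $g$.
\begin{enumerate}
\item A simple bundle $E$ is semihomogeneous if and only if $\dim\Ext^1(E,E)=g$. In this case $E=\pi_*M$ for an isogeny $\pi$ and a line bundle $M$. Conversely, every such $\pi_*M$ is semihomogeneous, and its slope $s$ satisfies $\pi^*s=c_1(M)$.
\item Each class $s$ is the slope of a simple semihomogeneous bundle, unique up to twist by $\Pic^0(X)$. If $s=M/n$ with $M$ ample, its rank $\rho$ satisfies $\rho^2=n^{2g}/|X[n]\cap K(M)|$.
\item A semihomogeneous bundle $E$ of slope $s$ is an iterated extension of simple ones of slope $s$. It is $\mu$-semistable, and $\chi(E)=\rk(E)s^g/g!$.
\end{enumerate}
\end{teo}
{\bf Proof:} See \cite{mu1}, Sections 5--7. \fin

\begin{lemma}\label{index}
Let $E$ be semihomogeneous of slope $s$, and let $H$ be an ample class. Let $\nu$ be the number of roots $z\geq 0$ of the polynomial $(s+zH)^g$, counted with multiplicity. Then $H^j(E)=0$ for $j>\nu$. In particular, $E$ has no higher cohomology if $s$ is ample.
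\end{lemma}
{\bf Proof:} For line bundles this is Theorem 2 of \cite{ke1}. Theorem \ref{mukai} reduces the general case to that one, with $\pi^*H$ in place of $H$. \fin

\medskip

We return to the surface $A$. For $P\in D^b(A)$ put $\epsilon(P)=\dim\Ext^1(P,P)$ and $\Delta(P)=c_1(P)^2-2\rk(P)\chi(P)$. If $P$ is a sheaf, Riemann--Roch and Serre duality give
$$
\epsilon(P)=\Delta(P)+2\dim\Hom(P,P).
$$
For example, $\epsilon(\I)=4$. The next lemma is due to Mukai (see also \cite{hms}).

\begin{lemma}\label{ext}
Let $P'\to P\to P''$ be an exact triangle with $\Hom(P',P'')=0$. Then $\epsilon(P')+\epsilon(P'')\leq\epsilon(P)$.
\end{lemma}
{\bf Proof:} By duality $\Ext^2(P'',P')=0$. Hence every pair in $\Ext^1(P',P')\oplus\Ext^1(P'',P'')$ can be completed, by an element of $\Ext^1(P,P)$, to a morphism from the triangle to its shift. This element determines the pair, because $\Hom(P',P'')=0$. \fin

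\begin{lemma}\label{two}
A nonzero sheaf $P$ on $A$ has $\epsilon(P)\geq 2$. If equality holds, then $\Delta(P)=0$; if moreover $P$ is torsion free, it is a semihomogeneous bundle.
\end{lemma}
{\bf Proof:} Torsion sheaves have $\Delta\geq 0$. So do $\mu$-semistable torsion free sheaves, by Bogomolov's inequality. This inequality is valid in positive characteristic: as $\Omega_A$ is trivial, semistable sheaves are strongly semistable (\cite{mr}), and these have $\Delta\geq 0$ (\cite{la}, Theorem 0.1).

Thus $\epsilon(P)\geq 2$ if $P$ is Gieseker semistable. Otherwise, Lemma \ref{ext} and induction on the length of the Harder--Narasimhan filtration give $\epsilon(P)\geq 4$. So if $\epsilon(P)=2$, then $P$ is semistable and simple, with $\Delta(P)=0$. If $P$ is torsion free, then
$$
0\leq \Delta(P^{\vee\vee})=-2\rk(P)\,{\rm length}(P^{\vee\vee}/P).
$$
Hence $P$ is locally free and Theorem \ref{mukai} applies. \fin

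\section{The semihomogeneous decomposition of the ideal of a point.}

Let us call a rational number $x>0$ {\em admissible} if either $dx^2>1$, or $x>1/4$ and $d\in\{12,14,15\}$.

\begin{lemma}\label{section}
If $x$ is admissible, there is a semihomogeneous bundle $E_0$ of slope $yL$, with $y<x$, such that $H^0(\I\otimes E_0)\neq 0$.
\end{lemma}
{\bf Proof:} If $dx^2>1$, choose a rational $0<y<x$ with $dy^2>1$. Any $E_0$ of slope $yL$ has $h^0(E_0)=dy^2\rk E_0>\rk E_0$.

Let $d=12,14,15$, and take $E_0$ simple of slope $L/4$. The group scheme $K(L)$ has order $d^2$. It is killed by $d$, since the dual polarization gives an isogeny $\psi$ with $\psi\varphi_L=d$ (this follows from \cite{mu2}, Proposition 3.11). Therefore $A[4]\cap K(L)$ is the $2$-primary part of $K(L)$, of order $16,4,1$ respectively. Thus $E_0$ has rank $\rho=4,8,16$, and
$$
h^0(E_0)=\rho d/16=\rho-1.
$$
If no nonzero section had a zero, the cokernel of $\Oo_A^{\rho-1}\to E_0$ would be $\det E_0$. This is impossible, since $\chi(\det E_0)=\rho^2d/16\neq\chi(E_0)$. We conclude by translating $E_0$. \fin

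\medskip

Suppose that $r\geq 1$ is an integer and that $c\in NS(A)$ satisfies $c^2=2r(r+1)$. By the Hodge index theorem, the polynomial
$$
\tfrac12(zL-c)^2=dz^2-(L\cdot c)z+r(r+1)
$$
has real roots $\gamma_1\geq\gamma_2$. We will write
$$
f_j=\frac{\gamma_j}{r+1},\qquad g_j=\frac{\gamma_j}{r},\qquad\mbox{so that}\qquad g_1g_2=\frac{r+1}{rd}.
$$

\begin{teo}\label{decomposition}
Let $x$ be admissible, with $xe>1$. Then one of the following holds:
\begin{enumerate}
\item[(A)] $H^1(\I\otimes E)=0$ for every semihomogeneous bundle $E$ of slope $xL$.
\item[(B)] There is an exact sequence
\begin{equation}\label{res}
0\to G\to F\to\I\to 0,
\end{equation}
where $F$ and $G$ are semihomogeneous bundles of ranks $r+1$ and $r\geq1$, with first Chern class $-c$. Moreover, $c^2=2r(r+1)$ and $f_1<x\leq g_2$.
\end{enumerate}
\end{teo}
{\bf Proof:} Put $\deg P=(c_1(P)+x\rk(P)L)\cdot L$. We use the tilted heart $\mathcal A\subset D^b(A)$ of \cite{br}. Its objects are the complexes $P$ with cohomology in degrees $-1$ and $0$ such that:
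\begin{itemize}
\item $\mathcal H^{-1}P$ is torsion free and its subsheaves have degree $\leq 0$;
\item the nonzero torsion free quotients of $\mathcal H^0P$ have degree $>0$.
\end{itemize}

We recall why $\mathcal A$ is noetherian, in any characteristic. Take a chain of epimorphisms $P_1\to P_2\to\cdots$, and let $K_i=\ker(P_1\to P_i)$. The degree is discrete and non-negative on $\mathcal A$. After dropping some terms, we can suppose that $\deg K_i=0$ and that $\mathcal H^0P_i$ is constant. Then $\mathcal H^0K_i$ has finite length. The subsheaves $\mathcal H^{-1}K_i\subset\mathcal H^{-1}P_1$ stabilize, with quotient $S$, say. From then on the sheaves $\mathcal H^0K_i=\mathcal H^{-1}P_i/S$ increase. Their length is bounded by that of $S^{\vee\vee}/S$, so the chain stops.

Let $E$ run over the semihomogeneous bundles of slope $xL$. Both $\I$ and $E^\vee[1]$ lie in $\mathcal A$. For $P\in\mathcal A$, duality gives
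$$
H^1(P\otimes E)^\vee=\Hom(P,E^\vee[1]),\qquad H^j(P\otimes E)=0\quad(j\geq 2).
$$
So the class $\mathcal P$ of objects of $\mathcal A$ with $H^1(P\otimes E)=0$ for all $E$ is closed under quotients and extensions. Let $F$ be the largest subobject of $\I$ in $\mathcal P$, and let $Q=\I/F$. Then $\Hom(F,Q)=0$. The bundle $E_0^\vee$ of Lemma \ref{section} lies in $\mathcal P$ and has a nonzero map to $\I$, so $F\neq 0$.

Suppose that (A) fails, so that $Q\notin\mathcal P$. Put $G=\mathcal H^{-1}Q$. The object $F$ is a sheaf, and there is an exact sequence
$$
0\to G\to F\to\I\to\mathcal H^0Q\to 0.
$$
In particular $F$ is torsion free. Applying Lemma \ref{ext} twice, we get
$$
\epsilon(F)+\epsilon(G)+\epsilon(\mathcal H^0Q)\leq 4.
$$
By Lemma \ref{two}, $F$ is a semihomogeneous bundle, exactly one of the sheaves $G$, $\mathcal H^0Q$ is nonzero, and that one has $\epsilon=2$.

The bundles $F\otimes E\otimes\alpha$, with $\alpha\in\Pic^0(A)$, have no higher cohomology. The Fourier--Mukai transform of $F\otimes E$ is nonzero, so $\chi(F\otimes E)>0$. Since also $\deg F>0$, the slope of $F\otimes E$ is ample.

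Assume that $G=0$. Then $F=\Oo_A(-D)$ for an effective divisor $D$ through $o$, and $D^2=\Delta(\mathcal H^0Q)=0$. A component $C$ of $D$ through $o$ has $C^2=0$, so it is an elliptic curve. Consider the sequence
\begin{equation}\label{ell}
0\to\Oo_A(-C)\to\I\to\Oo_C(-o)\to 0.
\end{equation}
The class $xL-C=(xL-D)+(D-C)$ is ample, and $xL\cdot C>1$. By Lemma \ref{index} we get (A), a contradiction.

Hence $\mathcal H^0Q=0$, $G$ is semihomogeneous, and we have (\ref{res}). From $\Delta(F)=\Delta(G)=0$ we obtain $c^2=2(r+1)\chi(F)=2r(\chi(F)+1)$, so $c^2=2r(r+1)$. The ampleness of $xL-c/(r+1)$ means that $f_1<x$. Finally, $Q\notin\mathcal P$ says that $H^2(G\otimes E)\neq 0$ for some $E$. By Lemma \ref{index}, both roots $g_j-x$ are non-negative. \fin

\begin{lemma}\label{third}
In case (B), if $d\geq 10$ and $e\geq 3$, then $g_2\leq 1/3$.
\end{lemma}
{\bf Proof:} Suppose that $g_2>1/3$. Put $a=9(r+1)+rd$ and $b=9(r+1)-rd$. From $g_1g_2>1/9$ we get $b>0$. From $(3\gamma_1-r)(3\gamma_2-r)>0$ we get $0<3L\cdot c\leq a-1$. By the Hodge index theorem,
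$$
(a-1)^2\geq 36r(r+1)d=a^2-b^2.
$$
Thus $b^2\geq 2a-1\geq 55$. As $b=9-r(d-9)$, this forces $r=1$ and $d=10$, and then $L\cdot c=9$. Now $L-2c$ is an integral class of square $0$ and degree $2$. Such a class is a positive integral multiple of an elliptic curve (see \cite{ke1}, Theorem 1), against $e\geq 3$. \fin

\section{Vanishing on the powers of an abelian surface.}

Let $p_0,\ldots,p_h$ be the projections of $A^{h+1}$, and let $\delta_i=p_{i-1}-p_i$. The map $\delta=(\delta_1,\ldots,\delta_h):A^{h+1}\to A^h$ is a trivial fibration with fibre $A$. For $m\geq 0$ we put
$$
L_{h,m}=L\boxtimes\cdots\boxtimes L\boxtimes L^{m+1},\qquad N_{h,m}=L_{h,m}\otimes\delta^*(\I^{\boxtimes h}).
$$

\begin{defin}
We say that $(V_h)$ holds if $H^j(N_{h,m})=0$ for all $j>0$ and $m\geq 0$.
\end{defin}

The following criterion is well known (compare \cite{im}).

\begin{prop}\label{criterion}
If $(V_1),\ldots,(V_n)$ hold, then $\Tor_i^R(k,k)$ is concentrated in degree $i$ for $i\leq n$. In particular, $(V_1)$ implies that $R$ is generated in degree one, and $(V_1)$, $(V_2)$ imply that it is quadratic.
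\end{prop}
{\bf Proof:} Let $\Gamma_h=\bigoplus_{m\geq 0}H^0(N_{h,m})$, with $R$ acting through the last factor. The irrelevant ideal of $R$ is $\Gamma_0(-1)$. For $m\geq 1$, restriction to $\{\delta_h=0\}$ gives an exact sequence
$$
0\to N_{h,m-1}\to N_{h-1,0}\boxtimes L^m\to N_{h-1,m}\to 0.
$$
If $(V_h)$ holds, we obtain an exact sequence of graded modules
$$
0\to\Gamma_h(-1)\to H^0(N_{h-1,0})\otimes R\to\Gamma_{h-1}\to 0.
$$
Together these sequences give the first $n$ steps of a linear resolution of $k$. \fin

\medskip

Case (A) is handled by a variant of the arguments of \cite{lpp} and \cite{ca}.

\begin{prop}\label{caseA}
Suppose that (A) holds for $x$, and that the real quadratic form $\sum_{i=0}^ht_i^2-x\sum_{i=1}^h(t_{i-1}-t_i)^2$ is positive semidefinite. Then $(V_h)$ holds.
\end{prop}
{\bf Proof:} Choose $n\geq 1$ with $n^2x\in\mathbb Z$, and denote multiplication by $n$ by $[n]$. Put $P=[n]^*\I\otimes L^{n^2x}$. By (A) and the projection formula, no twist of $P$ by $\Pic^0(A)$ has higher cohomology. So its Fourier--Mukai transform is a vector bundle.

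Take a left resolution of this bundle, possibly infinite, by sums of anti-ample line bundles. The inverse transforms of its terms, and by induction those of its syzygies, are concentrated in degree $2$. Transforming back, we get a left resolution of $P$ by sums of semihomogeneous bundles of ample slope (see \cite{mu2}).

Therefore $[n]^*N_{h,m}$ has a left resolution by sums of semihomogeneous bundles of slopes $[n]^*s+\sum\delta_i^*\eta_i$, where the $\eta_i$ are ample and $s=L_{h,m}-x\sum\delta_i^*L$. The class $s$ is nef, because the quadratic form is a non-negative combination of squares of integral linear forms. For small rational $\lambda>0$, the expression
$$
(1-\lambda)[n]^*s+\lambda[n]^*L_{h,m}+\sum\delta_i^*(\eta_i-\lambda n^2xL)
$$
shows that each of these slopes is ample. Hence $N_{h,m}\otimes[n]_*\Oo\otimes\alpha$ has no higher cohomology, for any $\alpha\in\Pic^0(A^{h+1})$.

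By Theorem \ref{mukai}, $[n]_*\Oo$ is an iterated extension of elements of $\Pic^0(A^{h+1})$. Let $j$ be the largest integer such that some $H^j(N_{h,m}\otimes\alpha)$ is nonzero. This group is then a quotient of $H^j(N_{h,m}\otimes[n]_*\Oo\otimes\alpha')$ for a suitable $\alpha'$. So $j=0$. \fin

\medskip

In the other cases we will replace each copy of $\I$ by the remaining terms of (\ref{res}), of (\ref{ell}), or of
\begin{equation}\label{triv}
0\to\I\to\Oo_A\to\Oo_o\to 0.
\end{equation}
We call these terms {\em letters}. We give weight $1$ to $G$, weight $-1$ to $\Oo_o$, and weight $0$ to the others. A {\em rule} chooses one such sequence at each position $i$, in terms of the letters $K_1,\ldots,K_{i-1}$ already written. Then $K_i$ can be either letter of that sequence. A rule thus produces $2^h$ {\em words} $K_1\cdots K_h$. The weight of a word is the sum of the weights of its letters.

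\begin{lemma}\label{words}
Suppose that, for some rule, each word of weight $w$ satisfies
$$
H^j(L_{h,m}\otimes\delta^*(K_1\boxtimes\cdots\boxtimes K_h))=0\quad\mbox{for all } j>w,\ m\geq 0.
$$
Then $(V_h)$ holds.
\end{lemma}
{\bf Proof:} External products and $\delta^*$ are exact. The long exact sequences show, by descending induction on $i$, that
$$
H^j(L_{h,m}\otimes\delta^*(K_1\boxtimes\cdots\boxtimes K_i\boxtimes\I^{\boxtimes(h-i)}))=0
$$
when $j$ exceeds the weight of $K_1\cdots K_i$. The case $i=0$ is $(V_h)$. \fin

\medskip

Consider now a word in the letters $F,G,\Oo_A,\Oo_o$. Let $T\subset\mathbb R^{h+1}$ be the subspace where $t_{i-1}=t_i$ whenever $K_i=\Oo_o$. For $j=1,2$ we define a quadratic form on $T$:
$$
q_j=\sum_{i=0}^ht_i^2+mt_h^2-f_j\sum_{K_i=F}(t_{i-1}-t_i)^2-g_j\sum_{K_i=G}(t_{i-1}-t_i)^2.
$$

\begin{prop}\label{forms}
If $q_1$ and $q_2$ are positive definite on subspaces of $T$ of codimensions $n_1$ and $n_2$, then $L_{h,m}\otimes\delta^*(K_1\boxtimes\cdots\boxtimes K_h)$ has no cohomology in degrees greater than $n_1+n_2$.
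\end{prop}
{\bf Proof:} The sheaf is a semihomogeneous bundle on the partial diagonal $X\simeq A^n$ given by the equations of $T$, where $n=\dim T$. Let $s$ be its slope. We have $q_j=S-\gamma_jS'$, where $S$ and $S'$ are the rational symmetric matrices with
$$
\varphi_s=S\otimes\varphi_L-S'\otimes\varphi_c.
$$
Put $H=L^{\boxtimes n}$ and $\sigma=\varphi_L^{-1}\varphi_c\in{\rm End}(A)\otimes\mathbb Q$. Recall that $\deg\varphi_M=\chi(M)^2$, and that the degree of an endomorphism is its determinant on the $\ell$-adic Tate module (\cite{mum}, Sections 16 and 19). It follows that the eigenvalues of $\sigma$ are $\gamma_1,\gamma_1,\gamma_2,\gamma_2$. Since
$$
\varphi_H^{-1}\varphi_{s+zH}=(S+z)\otimes 1-S'\otimes\sigma,
$$
the polynomial $(s+zH)^{2n}$ is a constant multiple of $\det(q_1+z)\det(q_2+z)$. The form $q_j$ has at most $n_j$ non-positive eigenvalues, and Lemma \ref{index} applies. \fin

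\section{The section ring of a polarized abelian surface.}

We will apply Theorem \ref{decomposition} with $x=1/2$, with $x=1/3$, and with $x$ slightly larger than $1/4$.

\subsection{Projective normality.}

Let $d\geq 7$ and $e\geq 3$, and take $x=1/2$. In case (A), Proposition \ref{caseA} gives $(V_1)$, so $R$ is generated in degree one.

In case (B) we have $1/4\leq g_1g_2=(r+1)/(rd)$, so $r=1$ and $d\leq 8$. From $(2\gamma_1-1)(2\gamma_2-1)\geq 0$ we get $L\cdot c\leq 4+d/2$, while the Hodge index theorem gives $(L\cdot c)^2\geq 8d$. This is impossible for $d=7$. For $d=8$ it gives equality in the Hodge inequality, so $L\equiv 2c$. As $\Pic^0(A)$ is divisible, $L=M^2$ with $h^0(M)=2$.

Conversely, a projectively normal embedding has $e\geq 3$ and $d(d+1)/2\geq h^0(L^2)=4d$, that is, $d\geq 7$. It remains to exclude $L=M^2$ with $h^0(M)=2$. In characteristic zero, the map $Sym^2H^0(L)\to H^0(L^2)$ is never surjective for a bundle of type $(2,4)$ (see \cite{ba}, \cite{oh}). In positive characteristic, the polarized variety $(A,\varphi_M)$ lifts to characteristic zero, by \cite{no}. The restriction of the Poincar\'e bundle to the graph of the lifted polarization has type $(2,4)$ on the generic fibre, and it is a translate of $L$ on $A$. The rank of the multiplication map cannot increase under specialization. We have proved:

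\begin{teo}\label{n0}
$\phi_L$ is a projectively normal embedding if and only if $d\geq 7$, $e\geq 3$ and $L$ is not the square of a line bundle $M$ with $h^0(M)=2$. In this case $(V_1)$ holds. \fin
\end{teo}

\subsection{Generation by quadrics.}

Let $d\geq 10$ and $e\geq 4$. We know $(V_1)$, and we want $(V_2)$. Take $x=1/3$. In case (A) we apply Proposition \ref{caseA}: for $h=2$ its quadratic form is positive semidefinite, with kernel spanned by $(1,-2,1)$.

In case (B) we have $f_2\leq f_1<1/3$ and $g_1\leq 2f_1<2/3$. Moreover $g_2\leq 1/3$, by Lemma \ref{third}. We use (\ref{res}) at both positions:
\begin{enumerate}
\item For the word $FF$, both $q_1$ and $q_2$ are positive definite.
\item For $FG$ and $GF$, the form $q_2$ is positive definite. The form $q_1$ is positive definite on the hyperplane $t_{i-1}=t_i$, where $K_i=G$.
\item For $GG$, both forms are positive definite on the hyperplane $t_1=0$.
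\end{enumerate}
Proposition \ref{forms} and Lemma \ref{words} give $(V_2)$.

Conversely, let $R$ be quadratic. Then $d\geq 7$ and $e\geq 3$. An elliptic curve of degree $3$ would span a plane contained in all the quadrics through $A$, hence in $A$. So $e\geq 4$. The cubics through $A$ are generated by the quadrics, so
$$
d\left(\binom{d+1}{2}-4d\right)\geq\binom{d+2}{3}-9d.
$$
For $d=7,8,9$ this would read $0\geq 21$, $32\geq 48$, $81\geq 84$. Therefore:

\begin{teo}\label{n1}
$R$ is quadratic if and only if $d\geq 10$ and $e\geq 4$. \fin
\end{teo}

\subsection{The Koszul property for $d=12$ and $d\geq 14$.}

Suppose that $e\geq 4$, and that $d=12$ or $d\geq 14$. Then Theorem \ref{decomposition} applies to every rational $x>1/4$. We fix $h\geq 1$ and prove $(V_h)$.

The form $\sum t_i^2-y\sum(t_{i-1}-t_i)^2$ is positive definite for $y=1/4$, where it equals $\frac12(t_0^2+t_h^2)+\frac14\sum(t_{i-1}+t_i)^2$. Fix $y>1/4$ for which it is still positive definite, and an integer $r_0\geq 1$ with $(r_0+1)/r_0<4y$. The number $f_1$ is determined by the integers $r$ and $L\cdot c$, and $0<L\cdot c\leq 2d(r+1)f_1$. So it takes finitely many values below $y$ when $r<r_0$. Choose a rational $x>1/4$ such that none of these values lies in $(1/4,x)$, and such that $x(r_0+1)/r_0<y$.

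In case (A), Proposition \ref{caseA} gives $(V_h)$. In case (B) with $r\geq r_0$, all the numbers $f_j,g_j$ are less than $y$. Using (\ref{res}) at every position, all the forms $q_j$ are positive definite, and $(V_h)$ follows again. By the choice of $x$ and Lemma \ref{third}, we are left with case (B) and
$$
f_2\leq f_1\leq 1/4,\qquad g_2\leq 1/3.
$$

We will cut each word into blocks of one or two letters. Let $0<\theta<1$. The {\em share} of the block $K_{a+1}\cdots K_b$ in $q_j$ is the sum of
$$
\theta t_a^2+\sum_{a<i<b}t_i^2+(1-\theta)t_b^2
$$
and of the negative terms of $q_j$ that come from its letters. If the word ends with a block formed by the single letter $G$, we add $\theta t_h^2$ to the share of that block. In this way
$$
q_j\geq(1-\theta)t_0^2+(\mbox{sum of the shares}).
$$

We will impose some linear conditions on the variables of each block, so that two properties hold. First, its share is non-negative. Second, if the share and $t_a$ vanish, then all the variables of the block vanish. On the resulting subspace, $q_j\leq 0$ forces $t_0=0$, and then block by block all $t_i=0$. So $q_j$ is positive definite there. By Proposition \ref{forms} and Lemma \ref{words}, it suffices that the number of conditions on each block, for $q_1$ and $q_2$ together, be its weight.

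In the tables, $u$ and $v$ are the first and last variables of a block, and $t$ is the middle one. The lower bounds follow by replacing $f_j,g_j$ by their upper bounds.

\begin{enumerate}
\item Suppose that $r\geq 2$. Then $g_1\leq\frac32f_1\leq 3/8$. Our rule is to use (\ref{triv}) immediately after each letter $G$, and (\ref{res}) at the other positions. Each word is a succession of blocks $F$, $G\Oo_o$ and $G\Oo_A$, possibly followed by a final $G$. We take $\theta=1/2$ for both forms, and we impose no condition for $q_2$. Recall that $t=v$ holds on $T$ for a block $G\Oo_o$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\mbox{Block}&\mbox{Weight}&\mbox{Condition for }q_1&\mbox{Bound for both shares}\\ \hline
F&0&\mbox{none}&\frac14(u+v)^2\\
G\Oo_o&0&\mbox{none}&\frac18(u+3v)^2\\
G\Oo_A&1&u=t&\frac16(u+2t)^2+\frac12v^2\\
\mbox{final }G&1&u=v&\frac16(u+2v)^2\\ \hline
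\end{array}
$$
In the last two rows, the condition removes the term in $g_1$, and for $q_2$ we use $g_2\leq 1/3$.

\item Suppose that $r=1$. Then $g_j=2f_j$, so $g_1\leq 1/2$ and $f_2\leq 1/6$. We use (\ref{res}) at every position. Read from the left, each word is a succession of blocks $F$, $GF$ and $GG$, possibly followed by a final $G$. We take $\theta=1/2$ for $q_1$ and $\theta=2/3$ for $q_2$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
&&\multicolumn{2}{c|}{q_1}&\multicolumn{2}{c|}{q_2}\\
\mbox{Block}&\mbox{Weight}&\mbox{Condition}&\mbox{Bound}&\mbox{Condition}&\mbox{Bound}\\ \hline
F&0&\mbox{none}&\frac14(u+v)^2&\mbox{none}&\frac16(u+v)^2\\
GF&1&u=t&\frac14(u+v)^2&\mbox{none}&\frac13(u+t)^2+\frac16(t+v)^2\\
GG&2&t=u+v&(u+v)^2&t=v&\frac13(u+v)^2\\
\mbox{final }G&1&u=v&\frac32u^2&\mbox{none}&\frac13(u+v)^2\\ \hline
\end{array}
$$
For the block $GG$ in $q_1$ we have used the identity
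$$
\tfrac12u^2+t^2+\tfrac12v^2-\tfrac12(u-t)^2-\tfrac12(t-v)^2=t(u+v).
$$
\end{enumerate}

Every row has the two required properties, and as many conditions as its weight. So $(V_h)$ holds for all $h$, and Proposition \ref{criterion} gives:

\begin{teo}\label{koszul}
If $e\geq 4$, and $d=12$ or $d\geq 14$, then $R$ is Koszul. \fin
\end{teo}

\begin{rem}\label{three}
The proof sketched in \cite{lpp} for the Koszul property uses that the class $3\sum p_i^*L-\sum\delta_i^*L$ is nef. This fails for $h=3$: the corresponding form takes the value $-4$ at $(1,-2,2,-1)$. That argument is valid with $4$ in place of $3$, which explains the role of the number $1/4$ above. \fin
\end{rem}

\subsection{The cases $d=10$ and $d=13$.}

The Hilbert series of $R$ is $H(z)=1+dz(1+z)/(1-z)^3$. If $R$ is Koszul, then $1/H(-z)=\sum\dim\Tor^R_i(k,k)z^i$ has non-negative coefficients. For $d=10$,
$$
\frac1{H(-z)}=\frac{(1+z)^3}{1-7z+13z^2+z^3}.
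$$
This function has poles. None of them is real and positive, because $1-7z+13z^2$ has negative discriminant. By Pringsheim's theorem some coefficient is negative. Hence:

\begin{teo}\label{ten}
If $d=10$, then $R$ is not Koszul. \fin
\end{teo}

Since Koszul rings are quadratic, Theorems \ref{n0}, \ref{n1}, \ref{koszul} and \ref{ten} prove Theorem \ref{main}.

For $d=13$, Lemma \ref{section} is not available for $x$ near $1/4$, and we work on a special surface. Let $A=C\times C'$ be a product of elliptic curves related by an isogeny $C\to C'$ of degree $3$, with graph $\Gamma$. We identify $C$ and $C'$ with the axes, so that $\Gamma\cdot C=3$ and $\Gamma\cdot C'=C\cdot C'=1$. Put
$$
L=\Gamma+3C+C',\qquad B=\tfrac12(\Gamma+C-C').
$$
Then $L\cdot L=26$, $B^2=1/2$ and $B\cdot C=B\cdot C'=1$. So $B$ is ample, and $L=2(C+C'+B)$. A combination of two of the classes $C,C',B$ with positive coefficients is ample.

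We use the sequences (\ref{ell}) for $C$ and for $C'$. To the letter $K_i$ we attach a class $b_i\in\{C,C',B\}$, such that $K_i$ is a line bundle on its support whose class is the restriction of $-b_i$. The rule is the following:
$$
\begin{array}{|c|c|c|}\hline
\mbox{Previous class}&\mbox{Letters }K_i&\mbox{Classes }b_i\\ \hline
B\mbox{, or none}&\Oo_A(-C),\ \Oo_C(-o)&C,\ C'\\
C&\Oo_A(-C'),\ \Oo_{C'}(-o)&C',\ B\\
C'&\Oo_A(-C),\ \Oo_C(-o)&C,\ B\\ \hline
\end{array}
$$
Thus consecutive classes are different. Each word has weight $0$, and it gives a line bundle on an abelian subvariety of $A^{h+1}$. Put $b_0=b_{h+1}=0$. The class of this line bundle is the restriction of
$$
L_{h,m}-\sum_{i=1}^h\delta_i^*b_i=\sum_{i=1}^h(p_{i-1}+p_i)^*b_i+\sum_{i=0}^hp_i^*(L-2b_i-2b_{i+1})+mp_h^*L.
$$

All the summands on the right are nef. Suppose that they all have degree zero on an irreducible curve. Then $p_0$ is constant on the curve, because $L-2b_1$ is ample. If $p_{i-1}$ is constant, so is $p_i$, because $L-b_i-2b_{i+1}$ is ample. Hence there is no such curve. A nef class on an abelian variety that is positive on every curve is ample. So Lemma \ref{words} gives $(V_h)$ for all $h$.

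For each pair $(h,m)$, the vanishing in $(V_h)$ is an open condition in families. The moduli space of complex abelian surfaces of type $(1,13)$ is irreducible. We conclude:

\begin{teo}
In every characteristic there are polarized abelian surfaces with $d=13$ whose section ring is Koszul. The section ring of a very general complex abelian surface of type $(1,13)$ is Koszul. \fin
\end{teo}

\end{document}
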